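\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Monotonicity and Contraction on Arbitrary Cones:\\ Sharp Converse Theorems for Gauge Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

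\begin{abstract}
This note determines how much is lost when contractivity of a monotone system is tested with gauge norms. Jafarpour and Coogan showed that, on a proper polyhedral cone, contraction in a prescribed gauge norm is equivalent to a linear inequality. We make their inequality the first member of a sequence of linear tests, valid on arbitrary closed convex cones, and prove a converse. If the system contracts with rate $c$ in \emph{any} norm, then the $k$th test certifies the rate $c-(\nu-dc)/k$. Here $d$ is the dimension of the cone modulo its lines, and $-\nu$ is the infimum of the corresponding divergence. With state-dependent gauges and a compact input set, the same bound holds for the optimal rate of incremental exponential stability. For $d\ge2$, the bound is attained for every $k$ on every polyhedral cone, and asymptotically on every cone. As applications, we bracket the optimal contraction rate by linear programs and bound the degree of sum-of-squares certificates for systems that are not monotone.
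\end{abstract}

\section{Introduction}

\paragraph*{Motivation and Problem Statement}
A monotone system preserves the order defined by a cone $K$. A contracting system shrinks the distance between any two trajectories exponentially. The hard step in proving contraction is to find a suitable norm, and monotonicity can make this search linear.

For the positive orthant, this idea leads to weighted $\ell_1$- and $\ell_\infty$-norms \cite{Coogan,JDB}. Jafarpour and Coogan extended it to polyhedral cones with nonempty interior. Their main result \cite[Theorem 5.4]{JC} says that, under an invariance assumption on $K\cap(-K)$, a $K$-monotone system $\dot x=f(x,u)$ contracts with rate $c$ in the gauge seminorm of $\mathbf e\in\inte K$ if and only if
\begin{equation}\label{eq:JC}
D_xf(x,u)\,\mathbf e\preceq_K-c\,\mathbf e\qquad\text{for all }(x,u).
\end{equation}
This condition is necessary only for that seminorm. A monotone system can contract in some norm and yet fail \eqref{eq:JC} for every $\mathbf e$ and every $c>0$. How large can this gap be, and can it be closed without giving up linearity?

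Partial answers are known. For cooperative systems without inputs, state-dependent weights give a converse theorem \cite{KBC}. The existence of separable metrics is studied in \cite{MS}, and stability on general cones in \cite{KB}. For continuous-time positive switched linear systems, \cite{FV} characterizes when a common linear Lyapunov function exists. In discrete time, the analogue of \eqref{eq:JC} estimates the joint spectral radius within a factor equal to the dimension, and tensor lifts reduce that factor \cite{BN,PJB,PJ}. These estimates do not pass directly to continuous time, because a fixed factor per step gives an unbounded error in the rate as the step shrinks. In continuous time, polynomial Lyapunov functions are known to suffice for switched linear systems, with no uniform bound on the degree \cite{MBC,MCS}. Error estimates exist for discretization methods, for irreducible families \cite{GLP} and for real spectra \cite{PrJ}. We know of no sharp bound on the loss in \eqref{eq:JC} or in its lifts, even for linear systems on the orthant.

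\paragraph*{Contributions}
First, for any cone that is not a subspace and any $k\ge1$, we give a linear test that yields contraction, robustness to inputs, and Lyapunov functions (Theorem~\ref{thm:test}). Its case $k=1$ contains the theorem of \cite{JC} and needs no polyhedrality, interior, or invariance assumption.

Second, we prove our main result (Theorem~\ref{thm:main}). If $c_*$ is the best contraction rate over all norms and $c_k$ is the best rate certified by the $k$th test, then
\begin{equation}\label{eq:main}
c_*-\frac{\nu-d\,c_*}{k}\;\le\;c_k\;\le\;c_* .
\end{equation}
For a pointed cone with nonempty interior in $\R^n$, the constants are $d=n$ and $\nu=\sup(-\dive f)$. The certificate is the $k$th moment of the part of a contracting unit ball that lies in the cone. Theorem~\ref{thm:state} gives the same bound for incremental exponential stability.

Third, we show that \eqref{eq:main} is optimal (Theorem~\ref{thm:sharp}). On every polyhedral cone with $d\ge2$, a single system attains the lower bound for all $k$. On every cone with $d\ge2$, the bound is attained asymptotically, and the assumption $\nu<\infty$ cannot be dropped. Finally, we apply the method to the computation of $c_*$ and to systems that are not monotone.

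\section{Notation and Preliminaries}

The Euclidean norm is $|\cdot|$. The matrix measure of a norm $N$ is $\mu_N(A)=\lim_{h\to0^+}(\|I+hA\|_N-1)/h$. It is convex and continuous in $A$, it bounds the real parts of the eigenvalues from above, and it equals the measure of $A^\T$ in the dual norm. By Coppel's inequality, if $\mu_N(A(t))\le\lambda$ for all $t$, then the transition matrix of $\dot z=A(t)z$ satisfies $\|\Psi(t,s)\|_N\le e^{\lambda(t-s)}$ for $t\ge s$. See \cite{Bullo} for these facts.

We consider the control system
\begin{equation}\label{eq:sys}
\dot x=f(x,u),\qquad x\in\R^n,\quad u\in U,
\end{equation}
where $U\subseteq\R^p$ is nonempty and closed, and $f$ and $D_xf$ are continuous. Inputs are measurable and locally bounded, and solutions are assumed to exist for all $t\ge0$. The solution starting at $x$ is $\varphi_u(t,x)$, and $\Phi_u(t,x)=D_x\varphi_u(t,x)$. We use two further published results.
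\begin{itemize}
\item[(F1)] If $U$ is compact, the states reachable in bounded time from a compact set form a bounded set \cite[Proposition 5.1]{LSW}.
\item[(F2)] A polynomial that is positive on a compact polytope $\{\ell_1\ge0,\dots,\ell_m\ge0\}$ with nonempty interior is a nonnegative combination of products of the affine functions $\ell_i$ \cite{Handelman}.
\end{itemize}

\section{Cones, Metzler operators, and their lifts}

Cones are closed and convex, and $x\preceq_Ky$ means $y-x\in K$. As in \cite{JC}, $K$ is \emph{pointed} if $K\cap(-K)=\{0\}$ and \emph{proper} if $\inte K\ne\emptyset$. The dual cone is $K^*=\{\phi:\ip{\phi}{v}\ge0\text{ for all }v\in K\}$.

Fix a cone $K\subset\R^n$ that is not a subspace, and set
\[
W=K-K,\qquad L=K\cap(-K),\qquad Z=W\cap L^\perp,\qquad d=\dim Z,\qquad C=K\cap Z .
\]
We identify $Z$ with $\R^d$ through an orthonormal basis and write $\hat v$ for the orthogonal projection of $v$ onto $Z$. Then $K=L+C$, and $C$ is pointed and proper in $\R^d$. Its dual $C^*$ is taken in $\R^d$. A matrix $A$ that leaves $W$ and $L$ invariant induces $\hat A\in\R^{d\times d}$, with $\widehat{Av}=\hat A\hat v$ for $v\in W$. If $K$ is pointed and proper, then $C=K$, $d=n$, and all hats can be ignored.

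A matrix $P$ is \emph{$K$-positive} if $PK\subseteq K$. A matrix $A$ is \emph{$K$-Metzler} if $e^{tA}$ is $K$-positive for all $t\ge0$; see \cite{SV} for the description by cross-positivity. The following facts are standard.

\begin{lemma}[Metzler operators]\label{lem:metzler}
The $K$-Metzler matrices form a cone, and they leave $W$ and $L$ invariant. Let $A(\cdot)$ be measurable, locally bounded and $K$-Metzler, with transition matrix $\Psi$. For $t\ge s$, the matrix $\Psi(t,s)$ is $K$-positive, and $\hat\Psi(t,s)$ is $C$-positive and is the transition matrix of $\hat A(\cdot)$.
\end{lemma}
\begin{proof}
Closedness is clear, and convexity follows from the Lie product formula. A $K$-positive matrix preserves $W$ and $L$, hence so does the derivative of $e^{tA}$ at $t=0$. Now replace $A(\cdot)$ by its averages over finer and finer partitions of $[s,t]$. The averages are $K$-Metzler and converge to $A(\cdot)$ in $L^1$, so $\Psi(t,s)$ is a limit of $K$-positive matrices. Projecting onto $Z$ gives the last assertion.
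\end{proof}

Let $\cS_k$ be the space of symmetric $k$-linear forms on $\R^d$, with a fixed Euclidean norm. It is spanned by the forms $\xi^{\otimes k}(\phi_1,\dots,\phi_k)=\prod_i\ip{\phi_i}{\xi}$. For $P,B\in\R^{d\times d}$ and $E\in\cS_k$, define
\begin{align*}
(P^{\otimes k}E)(\phi_1,\dots,\phi_k)&=E(P^\T\phi_1,\dots,P^\T\phi_k),\\
(B^{\oplus k}E)(\phi_1,\dots,\phi_k)&=\textstyle\sum_{i=1}^kE(\phi_1,\dots,B^\T\phi_i,\dots,\phi_k).
\end{align*}
The map $P\mapsto P^{\otimes k}$ is multiplicative, its derivative at $I$ is $B\mapsto B^{\oplus k}$, and $P^{\otimes k}\xi^{\otimes k}=(P\xi)^{\otimes k}$. The \emph{lifted cone} is
\[
C^{(k)}=\{E\in\cS_k:\;E(\phi_1,\dots,\phi_k)\ge0\text{ for all }\phi_1,\dots,\phi_k\in C^*\},
\]
and $\preceq$ without a subscript denotes its order. Its interior consists of the forms that are positive whenever all $\phi_i\in C^*$ are nonzero. We have $\cS_1=\R^d$ and $C^{(1)}=C$. If $P$ is $C$-positive, then $P^\T C^*\subseteq C^*$, so $P^{\otimes k}$ is $C^{(k)}$-positive.

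\begin{lemma}[Comparison]\label{lem:comp}
Let $B(\cdot)$ be measurable, locally bounded and $C$-Metzler, with transition matrix $\Psi$. Let $E(\cdot)$ be a locally absolutely continuous curve in $\cS_k$ and let $\beta\in\R$. If $B^{\oplus k}E-\dot E\preceq\beta E$ almost everywhere, then $\Psi(t,0)^{\otimes k}E(0)\preceq e^{\beta t}E(t)$ for all $t\ge0$.
\end{lemma}
\begin{proof}
On $[0,t]$, the derivative of $s\mapsto e^{\beta s}\Psi(t,s)^{\otimes k}E(s)$ is $e^{\beta s}\Psi(t,s)^{\otimes k}(\beta E+\dot E-B^{\oplus k}E)$. It lies in $C^{(k)}$, and so does its integral.
\end{proof}

\section{Gauge norms of order $k$}

For $E\in\inte C^{(k)}$, define the \emph{gauge norm of order $k$} on $\R^d$ by
\[
\|z\|_E=\max_{\phi\in C^*\setminus\{0\}}\frac{|\ip{\phi}{z}|}{E(\phi,\dots,\phi)^{1/k}} .
\]
It is a norm because $C^*$ spans $\R^d$. We write $\mu_E$ for its matrix measure. For $k=1$ we have $\|z\|_E=\min\{r\ge0:-rE\preceq z\preceq rE\}$. Hence, if $K$ is proper and $\mathbf e\in\inte K$, then $v\mapsto\|\hat v\|_{\hat{\mathbf e}}$ is the gauge seminorm of \cite{JC}.

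\begin{lemma}[Order bounds give norm bounds]\label{lem:norm}
Let $P$ be $C$-positive, $E,E'\in\inte C^{(k)}$ and $\rho>0$. If $P^{\otimes k}E\preceq\rho^kE'$, then $\|Pz\|_{E'}\le\rho\|z\|_E$ for all $z$.
\end{lemma}
\begin{proof}
For $\phi\in C^*$ we have $P^\T\phi\in C^*$, so
\[
|\ip{\phi}{Pz}|\le\|z\|_E\,E(P^\T\phi,\dots,P^\T\phi)^{1/k}\le\rho\,\|z\|_E\,E'(\phi,\dots,\phi)^{1/k}.\qedhere
\]
\end{proof}

The next lemma goes in the opposite direction and is the key step. Call $(D,\cC)$ an \emph{admissible pair} if $D\subseteq\R^d$ is a proper cone and $\cC\subseteq\cS_k$ is a cone that contains $\xi^{\otimes k}$ for all $\xi\in D$. For a norm $N$ on $\R^d$, put
\[
M_k(N)=\int_{\{\xi\in D:\;N(\xi)\le1\}}\xi^{\otimes k}\,d\xi .
\]
Except in Section~\ref{sec:nonmon}, the pair is $(C,C^{(k)})$. For $k=1$, the vector $M_1(N)$ is a multiple of the centroid of the part of the unit ball that lies in the cone.

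\begin{lemma}[Norm bounds give order bounds]\label{lem:moment}
Let $(D,\cC)$ be admissible and let $N,N'$ be norms on $\R^d$.
\begin{enumerate}
\item\label{m1} $M_k(N)\in\inte\cC$.
\item\label{m2} If $P$ is invertible and $D$-positive, and $N'(Pz)\le\rho N(z)$ for all $z$, then
\[
P^{\otimes k}M_k(N)\preceq_{\cC}\rho^{k+d}\,|\det P|^{-1}M_k(N').
\]
\item\label{m3} If $B$ is $D$-Metzler and $\mu_N(B)\le\lambda$, then $B^{\oplus k}M_k(N)\preceq_{\cC}\big((k+d)\lambda-\tr B\big)M_k(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regarding \ref{m1}, clearly $M_k(N)\in\cC$. Let $\Lambda\ne0$ be a linear functional that is nonnegative on $\cC$. The polynomial $\xi\mapsto\Lambda(\xi^{\otimes k})$ is nonzero and is nonnegative on $D$. The domain of integration has interior points, so $\Lambda(M_k(N))>0$. Thus no supporting hyperplane of $\cC$ contains $M_k(N)$.

Regarding \ref{m2}, let $X=D\cap\{N\le1\}$ and $X'=D\cap\{N'\le1\}$. Then $PX\subseteq\rho X'\subseteq D$, and the substitution $\eta=P\xi$ gives
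\[
|\det P|\,P^{\otimes k}M_k(N)=\int_{PX}\eta^{\otimes k}\,d\eta\;\preceq_{\cC}\;\int_{\rho X'}\eta^{\otimes k}\,d\eta=\rho^{k+d}M_k(N').
\]

Regarding \ref{m3}, apply \ref{m2} with $N'=N$, $P=e^{tB}$ and $\rho=e^{\lambda t}$, so that $\det P=e^{t\tr B}$. The two sides agree at $t=0$. Divide their difference by $t$ and let $t\to0^+$.
\end{proof}

\begin{theorem}[Gauge matrix measures]\label{thm:measure}
Let $B$ be $C$-Metzler and $E\in\inte C^{(k)}$. If $B^{\oplus k}E\preceq k\lambda E$, then $\mu_E(B)\le\lambda$. For $k=1$, the converse also holds.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:comp} gives $(e^{tB})^{\otimes k}E\preceq e^{k\lambda t}E$. By Lemma~\ref{lem:norm}, $\|e^{tB}z\|_E\le e^{\lambda t}\|z\|_E$, and so $\mu_E(B)\le\lambda$. Conversely, let $k=1$ and $\mu_E(B)\le\lambda$. Then $\|e^{tB}E\|_E\le e^{\lambda t}$, which gives $e^{tB}E\preceq e^{\lambda t}E$. Differentiate at $t=0$.
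\end{proof}

\section{Monotone systems on arbitrary cones}

\begin{definition}\label{def}
System \eqref{eq:sys} is \emph{$K$-monotone} if $x\preceq_Ky$ implies $\varphi_u(t,x)\preceq_K\varphi_u(t,y)$ for all constant inputs $u$ and all $t\ge0$. It \emph{contracts with rate $c\in\R$} in a norm $N$ on $\R^d$ if the difference $z(t)$ of any two trajectories with the same input and with $z(0)\in W$ satisfies
\[
N(\hat z(t))\le e^{-ct}N(\hat z(0)),\qquad t\ge0.
\]
It is \emph{incrementally exponentially stable with rate $c$} if there is $\kappa\ge1$ such that all these differences satisfy $|\hat z(t)|\le\kappa e^{-ct}|\hat z(0)|$.
\end{definition}

For pointed proper cones these are the usual notions, except that we allow $c\le0$. For proper cones, contraction in this sense is semi-contraction in a seminorm with kernel $L$. The next lemma adapts standard arguments to this setting.

\begin{lemma}[Infinitesimal conditions]\label{lem:inf}
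System \eqref{eq:sys} is $K$-monotone if and only if $D_xf(x,u)$ is $K$-Metzler for all $(x,u)$. In that case $J(x,u)=\widehat{D_xf(x,u)}$ is well defined and $C$-Metzler, and for every norm $N$ on $\R^d$ the following are equivalent:
\begin{enumerate}
\item\label{i1} the system contracts with rate $c$ in $N$;
\item\label{i2} $\mu_N(J(x,u))\le-c$ for all $(x,u)$;
\item\label{i3} for any trajectories $x(t),y(t)$ with inputs $u,v$, set $z=x-y$ and $w=f(y,u)-f(y,v)$; if $z(0)\in W$ and $w$ takes values in $W$, then
\begin{equation}\label{eq:iss}
N(\hat z(t))\le e^{-ct}N(\hat z(0))+\int_0^te^{-c(t-s)}N(\hat w(s))\,ds .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For a constant input, $\Phi_u(h,x)=I+hD_xf(x,u)+o(h)$. If the system is monotone, difference quotients show that $\Phi_u(h,x)$ is $K$-positive. Hence so is $e^{tD_xf(x,u)}=\lim_{j\to\infty}\Phi_u(t/j,x)^j$. Conversely, with the notation of \ref{i3},
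\begin{equation}\label{eq:avg}
\dot z=A(t)z+w(t),\qquad A(t)=\int_0^1D_xf\big(y(t)+sz(t),u(t)\big)\,ds .
\end{equation}
If all Jacobians are $K$-Metzler, so is $A(t)$. Taking $u=v$, Lemma~\ref{lem:metzler} gives monotonicity. That lemma also gives the claims about $J$.

Regarding \ref{i1}$\Rightarrow$\ref{i2}, differentiation in the initial state along $Z$ gives $\|\hat\Phi_u(h,x)\|_N\le e^{-ch}$. Take $u$ constant and let $h\to0^+$. Regarding \ref{i2}$\Rightarrow$\ref{i3}, equation \eqref{eq:avg} keeps $z(t)$ in $W$ and projects to $\dot{\hat z}=\hat A\hat z+\hat w$, where $\mu_N(\hat A)\le-c$ by convexity. Apply Coppel's inequality and variation of constants. Finally, \ref{i3} with $u=v$ is \ref{i1}.
\end{proof}

The \emph{gauge test of order $k$ with rate $c$} asks for $E\in\inte C^{(k)}$ such that
\begin{equation}\label{eq:test}
J(x,u)^{\oplus k}E\preceq-kc\,E\qquad\text{for all }(x,u)\in\R^n\times U .
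\end{equation}
This condition is linear in $E$. For $k=1$ and proper $K$, it is \eqref{eq:JC} with $E=\hat{\mathbf e}$.

\begin{theorem}[Contraction in gauge norms]\label{thm:test}
Let \eqref{eq:sys} be $K$-monotone, $E\in\inte C^{(k)}$ and $c\in\R$.
\begin{enumerate}
\item\label{t1} If \eqref{eq:test} holds, the system contracts with rate $c$ in $N=\|\cdot\|_E$ and satisfies \eqref{eq:iss}. For $k=1$, these three properties are equivalent.
\item\label{t2} Suppose that \eqref{eq:test} holds with $c>0$, that $K$ is pointed and proper, and that $u$ is constant. Then there is a globally exponentially stable equilibrium $x^*$. Both $V_1(x)=\|x-x^*\|_E$ and $V_2(x)=\|f(x,u)\|_E$ are global Lyapunov functions that decay with rate $c$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part \ref{t1} follows from Theorem~\ref{thm:measure} and Lemma~\ref{lem:inf}. Regarding \ref{t2}, the maps $\varphi_u(t,\cdot)$ with $t>0$ are commuting strict contractions. They therefore have a unique common fixed point $x^*$, and $V_1$ decays with rate $c$. So does $V_2$, because $f(\varphi_u(t,x),u)=\Phi_u(t,x)f(x,u)$. Integrating the velocity over $[0,\infty)$ gives $V_1\le V_2/c$, so $V_2$ is positive definite and radially unbounded.
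\end{proof}

Let $c_*$ be the supremum of the contraction rates over all norms on $\R^d$. Let $c_k$ be the supremum of the rates for which the test of order $k$ is feasible, with $\sup\emptyset=-\infty$. Finally, set
\[
\nu=\sup_{x,u}\big(-\tr J(x,u)\big).
\]
Since $\tr J\le d\,\mu_N(J)$, we have $dc_*\le\nu$. We can now state the main result.

\begin{theorem}[Converse theorem for gauge norms]\label{thm:main}
Let \eqref{eq:sys} be $K$-monotone, and suppose that it contracts with rate $c\in\R$ in some norm $N$. For every $k\ge1$, the form $E=M_k(N)$ lies in $\inte C^{(k)}$ and satisfies
\begin{equation}\label{eq:pointwise}
J(x,u)^{\oplus k}E\preceq-\big((k+d)c+\tr J(x,u)\big)E\qquad\text{for all }(x,u).
\end{equation}
Consequently, if $\nu<\infty$, then
\[
c_*-\frac{\nu-dc_*}{k}\le c_k\le c_*\qquad\text{for all }k\ge1 .
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:inf}, $J(x,u)$ is $C$-Metzler and $\mu_N(J(x,u))\le-c$. Parts \ref{m1} and \ref{m3} of Lemma~\ref{lem:moment} give the first assertion. Since $\tr J\ge-\nu$, the test holds with rate $c-(\nu-dc)/k$. Taking the supremum over $N$ and $c$ gives the lower bound. The upper bound is Theorem~\ref{thm:test}.
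\end{proof}

Thus a $K$-monotone system with $\nu<\infty$ contracts with a positive rate in some norm \emph{if and only if} it passes some gauge test with a positive rate. Every order $k>\nu/c_*-d$ then suffices.

A nonlinear system can be incrementally exponentially stable without contracting in any constant norm. To cover this case, call a $C^1$ map $E:\R^n\to\cS_k$ a \emph{gauge field} if its values lie in a compact subset of $\inte C^{(k)}$. The state-dependent test is
\begin{equation}\label{eq:stest}
J(x,u)^{\oplus k}E(x)-D_xE(x)f(x,u)\preceq-kc\,E(x)\qquad\text{for all }(x,u).
\end{equation}
Let $\bar c_k$ be the supremum of the rates for which some gauge field satisfies \eqref{eq:stest}. Let $\bar c_*$ be the supremum of the rates of incremental exponential stability. Clearly $c_k\le\bar c_k$ and $c_*\le\bar c_*$. The next theorem is proved in Appendix~\ref{app:state}.

\begin{theorem}[Converse theorem for gauge fields]\label{thm:state}
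Let \eqref{eq:sys} be $K$-monotone.
\begin{enumerate}
\item\label{s1} If a gauge field satisfies \eqref{eq:stest}, the system is incrementally exponentially stable with rate $c$.
\item\label{s2} If $U$ is compact, $\nu<\infty$ and $\bar c_*>-\infty$, then
\[
\bar c_*-\frac{\nu-d\bar c_*}{k}\le\bar c_k\le\bar c_*\qquad\text{for all }k\ge1 .
\]
\item\label{s3} If $U$ is a single point and $D_xf$ is bounded, then $\bar c_1=\bar c_*$.
\end{enumerate}
Parts \ref{s2} and \ref{s3} remain true if gauge fields are required to be $C^\infty$.
\end{theorem}

We next show that these bounds cannot be improved, even when the cone is fixed in advance.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $K$ be a cone with $d\ge2$, and let $c\in\R$ and $\Delta>0$.
\begin{enumerate}
\item\label{h1} If $K$ is polyhedral, there is a $K$-monotone system with compact $U$, $c_*=\bar c_*=c$ and $\nu=dc+\Delta$, such that
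\[
c_k=\bar c_k=c-\Delta/k\qquad\text{for every }k\ge1 .
\]
There is also a $K$-monotone system without inputs that has the same $c_*$, $\nu$ and $c_k$.
\item\label{h2} For arbitrary $K$, there is a $K$-monotone system with compact $U$, $c_*=\bar c_*=c$ and $\nu=dc+\Delta$, such that $k(c-c_k)\to\Delta$ and $k(c-\bar c_k)\to\Delta$ as $k\to\infty$.
\item\label{h3} For arbitrary $K$, there is a $K$-monotone system with unbounded $U$, $c_*=c$ and $\nu=\infty$, such that $c_k=\bar c_k=-\infty$ for every $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
It suffices to construct $C$-monotone systems $\dot z=g(z,u)$ on $Z=\R^d$. Indeed, $f(x,u)=g(\hat x,u)$ is then $K$-monotone, with $J=D_zg$. We prove \ref{h1} here and the other parts in Appendix~\ref{app:sharp}.

The pointed polyhedral cone $C$ has a two-dimensional face $F$, generated by extreme vectors $v_1,v_2$. All faces of $C$ are exposed. Exposing $F$ and its two rays, we obtain $\psi,\phi_1,\phi_2\in C^*$ with $F=C\cap\psi^\perp$ and $\ip{\phi_i}{v_j}=\delta_{ij}$. (If $d=2$, then $\psi=0$.) For $r>0$, put
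\[
B_1=(v_2-v_1)\phi_1^\T+r(v_1+v_2)\psi^\T,\qquad B_2=(v_1-v_2)\phi_2^\T+r(v_1+v_2)\psi^\T .
\]
Both matrices have trace $-1$.

We claim that they are $C$-Metzler for large $r$. Let $h$ and $v$ belong to fixed finite generating sets of $C^*$ and $C$, with $\ip hv=0$. There are three cases.
\begin{itemize}
\item If $h$ vanishes on $F$, then $\ip{h}{B_iv}=0$.
\item If $v=a_1v_1+a_2v_2\in F$, then $a_j\ip{h}{v_j}=0$ for $j=1,2$. Hence $\ip{h}{B_1v}=a_1\ip{h}{v_2}\ge0$ and $\ip{h}{B_2v}=a_2\ip{h}{v_1}\ge0$.
\item Otherwise $\ip{h}{v_1+v_2}\ip{\psi}{v}>0$, so $\ip{h}{B_iv}\ge0$ for large $r$.
\end{itemize}
Fix $r$ large enough for all these pairs. For large $\alpha$ we then have $\ip{h}{(B_i+\alpha I)v}\ge0$ for every pair of generators. Thus $B_i+\alpha I$ is $C$-positive, and so is $e^{tB_i}$. This proves the claim.

Let $\gamma(s)=(s+\sin s)/2$, $U=[0,\pi]$, and
\[
g(z,u)=-cz+\Delta\Big[B_2z+\big(\gamma(\ip{\phi_1+\phi_2}{z}+u)-\gamma(u)\big)(v_2-v_1)\Big].
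\]
Since $B_1-B_2=(v_2-v_1)(\phi_1+\phi_2)^\T$, the Jacobian is
\[
J=-cI+\Delta\big(\theta B_1+(1-\theta)B_2\big),\qquad\theta=\gamma'(\ip{\phi_1+\phi_2}{z}+u)\in[0,1].
\]
The system is therefore monotone, and $\nu=dc+\Delta$. The origin is an equilibrium for every input. There we have $\theta=1$ for $u=0$ and $\theta=0$ for $u=\pi$.

For $\varepsilon>0$, consider the norm
\[
N(z)=|\ip{\phi_1}{z}|+|\ip{\phi_2}{z}|+\tfrac{2r}{\varepsilon}|\ip{\psi}{z}|+\dist(z,\operatorname{span}F).
\]
For $0\le\tau\le1$, the map $I+\tau B_i$ leaves the last two terms unchanged. It increases the sum of the first two by at most $2\tau r|\ip\psi z|$. Hence $\mu_N(B_i)\le\varepsilon$, and so $c_*\ge c$. On the other hand, $J(0,\pi)v_1=-cv_1$ gives $\bar c_*\le c$. Thus $c_*=\bar c_*=c$.

Now let a gauge field satisfy \eqref{eq:stest} with rate $c'$, and let $E$ be its value at the origin. Since the vector field vanishes there,
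\begin{equation}\label{eq:beta}
B_i^{\oplus k}E\preceq\beta E\quad(i=1,2),\qquad\beta=k(c-c')/\Delta .
\end{equation}
Put $a=E(\phi_1,\dots,\phi_1)>0$ and $b=E(\phi_2,\phi_1,\dots,\phi_1)>0$, and note that
\[
B_1^\T\phi_1=-\phi_1+r\psi,\qquad B_1^\T\phi_2=\phi_1+r\psi,\qquad B_2^\T\phi_1=\phi_2+r\psi .
\]
Evaluate \eqref{eq:beta} at $(\phi_1,\dots,\phi_1)$ for $i=2$ and at $(\phi_2,\phi_1,\dots,\phi_1)$ for $i=1$. The terms containing $\psi$ are nonnegative, so
\[
kb\le\beta a,\qquad a-(k-1)b\le\beta b .
\]
It follows that $\beta>0$ and $k\le\beta(\beta+k-1)$, that is, $(\beta-1)(\beta+k)\ge0$. Hence $\beta\ge1$ and $\bar c_k\le c-\Delta/k$. Theorem~\ref{thm:main} gives $\bar c_k\ge c_k\ge c-\Delta/k$.

Finally, $c_*$, $\nu$ and $c_k$ depend only on the set of Jacobians, which does not change if we fix $u=0$.
\end{proof}

\begin{remark}[Comparison with the literature]\
\begin{enumerate}
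\item For $k=1$ and proper polyhedral $K$, Theorem~\ref{thm:test} gives \cite[Theorem 5.4]{JC}. The robustness bound there follows from \eqref{eq:iss} and a Lipschitz bound in $u$. By Lemmas~\ref{lem:metzler} and \ref{lem:inf}, the invariance of $L$ assumed there is automatic. The order-one equivalence on nonpolyhedral cones is close to known results on half-norms and order-preserving flows \cite{ACK,GQ}. The main new content is the converse bound and its sharpness.
\item Already for $k=1$, Theorems~\ref{thm:main} and \ref{thm:sharp} give the exact worst case of \eqref{eq:JC} on each proper polyhedral cone with $d\ge2$. It is $c_1=(d+1)c_*-\nu$.
\item Theorem~\ref{thm:state}\ref{s3} is a version for arbitrary cones of the converse theorem of Kawano, Besselink and Cao \cite{KBC}. Theorem~\ref{thm:sharp} shows that it fails in the presence of inputs, and Theorem~\ref{thm:state}\ref{s2} is the optimal replacement.
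\item Tensor lifts are a classical device \cite{BN,PJB,PJ,Zel}. Centroids of convex bodies enter the discrete-time estimates of \cite{PJB}, and the second moment of a unit ball defines the Binet--Legendre metric \cite{MT}. The point of Lemma~\ref{lem:moment} is that the loss is a volume ratio. This ratio tends to $1$ as $P\to I$ and $\rho\to1$, so the estimate can be differentiated.
\end{enumerate}
\end{remark}

\section{Applications}

\subsection{Computing the optimal contraction rate}

Let $K$ be polyhedral, and let the nonzero vectors $h_1,\dots,h_m$ generate $C^*$. Suppose that the system is $K$-monotone and that the closed convex hull of the matrices $J(x,u)$ is a polytope with vertices $A_1,\dots,A_q$. After scaling $E$, the test of order $k$ is the linear feasibility problem
\[
E(h_{i_1},\dots,h_{i_k})\ge1,\qquad\big(A_j^{\oplus k}E+kcE\big)(h_{i_1},\dots,h_{i_k})\le0,
\]
for all $j$ and all $i_1\le\dots\le i_k$. It has $\binom{d+k-1}{k}$ unknowns, and bisection on $c$ gives $c_k$. Rearranging \eqref{eq:main} yields the computable bracket
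\[
c_k\le c_*\le\frac{kc_k+\nu}{k+d}.
\]
For a fixed cone, linear programs of size polynomial in $q$ and $(\nu-dc_*)/\varepsilon$ therefore locate $c_*$ within $\varepsilon$. A failed test is also informative: if $kc_k\le-\nu$, then no norm gives a positive contraction rate.

\begin{example}[Two nodes sharing a channel]
Let $a>0$ and $u\in[0,1]$, and consider the cooperative system
\[
\dot x_1=-x_1+au\tanh x_2,\qquad\dot x_2=-x_2+a(1-u)\tanh x_1 .
\]
With $e_1,e_2$ the standard basis, the convex hull of the Jacobians has vertices $-I$, $-I+ae_1e_2^\T$ and $-I+ae_2e_1^\T$. Let $E_j>0$ be the value of $E$ on $k-j$ copies of $e_1$ and $j$ copies of $e_2$, and put $\beta=k(1-c)/a$. The test becomes
\[
(k-j)E_{j+1}\le\beta E_j,\qquad(j+1)E_j\le\beta E_{j+1},\qquad0\le j<k .
\]
Hence $c_k=1-\frac ak\max_j\sqrt{(j+1)(k-j)}$, and Theorem~\ref{thm:main} gives $c_*=1-a/2$. For $1\le a<2$ the system is contracting, but no $\mathbf e$ satisfies \eqref{eq:JC} with $c>0$. The dual gauge test of \cite{JC} also fails, because the set of vertices is invariant under transposition. For $a=5/4$ we get $c_1=-1/4$, $c_2\approx0.116$, $c_3=1/6$ and $c_*=3/8$.
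\end{example}

\subsection{Systems that are not monotone}\label{sec:nonmon}

For even $k$, the moment construction needs no invariant cone. In this subsection $W=Z=\R^n$, $d=n$ and $J=D_xf$, and Definition~\ref{def} is read accordingly. Let $\Sigma_k\subset\cS_k$ be the closed cone of those $E$ for which $E(\phi,\dots,\phi)$ is a sum of squares (SOS) of polynomials. The pair $(\R^n,\Sigma_k)$ is admissible.

\begin{theorem}[Degree bounds for SOS certificates]\label{thm:sos}
Let $k\ge2$ be even.
\begin{enumerate}
\item\label{n1} Let $U$ be compact, let $\dive f\ge-\nu$, and let \eqref{eq:sys} be incrementally exponentially stable with rate $c_0$. For every $c<c_0-(\nu-nc_0)/k$, there is a $C^\infty$ map $E$, with values in a compact subset of $\inte\Sigma_k$, that satisfies \eqref{eq:stest} in the order of $\Sigma_k$.
\item\label{n2} Let $\mathcal A\subset\R^{n\times n}$ be nonempty and compact. Let $\sigma$ be the infimum of the $\lambda$ for which all solutions of $\dot x=A(t)x$, $A(t)\in\mathcal A$, satisfy $|x(t)|\le\kappa e^{\lambda t}|x(0)|$ with a common $\kappa$. Let $\sigma_k$ be the infimum of the $\lambda$ for which some positive definite SOS form $V$ of degree $k$ makes $k\lambda V(x)-\ip{\nabla V(x)}{Ax}$ SOS for all $A\in\mathcal A$. Then
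\[
\sigma\le\sigma_k\le\sigma+\frac1k\Big(n\sigma-\min_{A\in\mathcal A}\tr A\Big).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Regarding \ref{n1}, the construction for Theorem~\ref{thm:state}\ref{s2} in Appendix~\ref{app:state} is written for any admissible pair $(D,\cC)$ such that all $\hat\Phi_u(t,x)$ are $D$-positive. Apply it to $(\R^n,\Sigma_k)$.

Regarding \ref{n2}, the left inequality follows from $\dot V\le k\lambda V$. For the right one, let $\lambda>\sigma$. The supremum of $e^{-\lambda t}|x(t)|$ over all $t\ge0$ and all switching laws is a norm of $x(0)$, and every $A\in\mathcal A$ has measure at most $\lambda$ in it. Its dual norm $N$ satisfies $\mu_N(A^\T)\le\lambda$. Put $E=M_k(N)$ and
\[
V(x)=E(x,\dots,x)=\int_{N(\xi)\le1}\ip{x}{\xi}^k\,d\xi .
\]
This form is positive definite and SOS, and $((A^\T)^{\oplus k}E)(x,\dots,x)=\ip{\nabla V(x)}{Ax}$. By Lemma~\ref{lem:moment}\ref{m3}, the form $((k+n)\lambda-\tr A)V-\ip{\nabla V}{Ax}$ is SOS. Let $\lambda$ decrease to $\sigma$.
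\end{proof}

For $k=2$, part \ref{n1} says that $E(x)^{-1}$ is a Riemannian contraction metric common to all inputs. Part \ref{n2} makes the converse theorems of \cite{MBC,MCS} quantitative: if $\sigma<0$, every even degree $k>\max_A(-\tr A)/|\sigma|-n$ admits a common SOS Lyapunov function. No irreducibility or spectral assumption is needed.

\section{Conclusions}

For monotone systems with $\nu<\infty$, the gauge tests detect contraction in every norm, and for compact input sets their state-dependent versions detect incremental exponential stability. The worst-case loss at order $k$ is exactly $(\nu-dc_*)/k$ on every polyhedral cone with $d\ge2$, and is asymptotic to this value on every other cone. We have not determined the exact worst case at a fixed order on nonpolyhedral cones, and we do not claim that the degree bounds of Theorem~\ref{thm:sos} are optimal.

\section*{Appendices}
\setcounter{subsection}{0}
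\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\subsection{Proof of Theorem~\ref{thm:state}}\label{app:state}

We begin with a smoothing lemma. Its proof uses the commutator argument of Friedrichs; compare \cite{DL}.

\begin{lemma}\label{lem:smooth}
Let $U$ be compact, let $\cC\subseteq\cS_k$ be a cone, and let $Q\subset\inte\cC$ be compact and convex. Suppose that $E:\R^n\to Q$ is continuous and that
\begin{equation}\label{eq:int}
\hat\Phi_u(t,x)^{\otimes k}E(x)\preceq_{\cC}e^{-kct}E(\varphi_u(t,x))
\end{equation}
for all $x$, all $t\ge0$ and all constant $u$. For every $\varepsilon>0$, some $C^\infty$ map $G:\R^n\to Q$ satisfies \eqref{eq:stest} with rate $c-\varepsilon$ in the order of $\cC$.
\end{lemma}
\begin{proof}
Write $\cL_uG=(D_xG)f-J^{\oplus k}G-kcG$. We need $\cL_uG+k\varepsilon G\in\cC$. Let $\omega_\delta\ge0$ be a standard mollifier supported in the ball of radius $\delta\le1$. The map $E_\delta=\omega_\delta*E$ takes values in $Q$.

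Fix $x$ and $u$, and omit $u$ from $f$, $J$, $\varphi$ and $\Phi$. By \eqref{eq:int}, the curve
\[
\Gamma(t)=\int\omega_\delta(x-y)\Big[e^{-kct}E(\varphi(t,y))-\hat\Phi(t,y)^{\otimes k}E(y)\Big]dy
\]
lies in $\cC$ for $t\ge0$, and $\Gamma(0)=0$. For small $t$, a change of variables by the local flow gives
\[
\int\omega_\delta(x-y)E(\varphi(t,y))\,dy=E(x)+\int_{|y-x|\le2}\omega_\delta\big(x-\varphi(-t,y)\big)\det\Phi(-t,y)\,\big(E(y)-E(x)\big)\,dy .
\]
The right side is differentiable in $t$. Hence the right derivative $\Gamma'(0)$ exists and lies in $\cC$. Computing it and using $\int\nabla\omega_\delta=0$, we find
\begin{align*}
\cL_uE_\delta(x)-\Gamma'(0)={}&\int\Big[\ip{\nabla\omega_\delta(x-y)}{f(x)-f(y)}+\omega_\delta(x-y)\dive f(y)\Big]\big(E(y)-E(x)\big)\,dy\\
&+\int\omega_\delta(x-y)\big(J(y)-J(x)\big)^{\oplus k}E(y)\,dy .
\end{align*}
For $x$ in a compact set and $u\in U$, the square bracket has $L^1$-norm bounded independently of $\delta$. Since $E$ and $J$ are uniformly continuous on compact sets, $\dist(\cL_uE_\delta(x),\cC)\to0$ as $\delta\to0$, uniformly for such $x$ and $u$.

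Choose $\varrho>0$ such that the closed $\varrho$-neighborhood of $Q$ lies in $\cC$. Let $(\chi_j)_{j\ge1}$ be a locally finite smooth partition of unity with compact supports, and put $G=\sum_j\chi_jE_{\delta_j}$. This map is smooth and takes values in $Q$. Since $\sum_j\nabla\chi_j=0$,
\[
\cL_uG=\sum_j\Big[\chi_j\,\cL_uE_{\delta_j}+\ip{\nabla\chi_j}{f}\,(E_{\delta_j}-E)\Big].
\]
Choose $\delta_j$ so small that the $j$th term is within $2^{-j}k\varepsilon\varrho$ of $\cC$ for all $(x,u)$. Then $\cL_uG=S+R$ with $S\in\cC$ and $|R|\le k\varepsilon\varrho$. By the choice of $\varrho$, we have $R+k\varepsilon G\in\cC$, as required.
\end{proof}

\paragraph*{Part \ref{s1}}
Apply Lemma~\ref{lem:comp} to $t\mapsto E(\varphi_u(t,x))$, and then apply Lemma~\ref{lem:norm}. This gives
\[
\|\hat\Phi_u(t,x)z\|_{E(\varphi_u(t,x))}\le e^{-ct}\|z\|_{E(x)} .
\]
The norms $\|\cdot\|_{E(x)}$ are uniformly equivalent to $|\cdot|$, so $|\hat\Phi_u(t,x)z|\le\kappa e^{-ct}|z|$ for some $\kappa$. Integrating along the segment between two initial states whose difference lies in $W$ proves the claim. In particular, $\bar c_k\le\bar c_*$.

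\paragraph*{Part \ref{s2}}
Let $(D,\cC)$ be an admissible pair such that all $\hat\Phi_u(t,x)$ with $t\ge0$ are $D$-positive. By Lemma~\ref{lem:metzler}, $(C,C^{(k)})$ is such a pair. Let the system be incrementally exponentially stable with rate $c_0$. Differentiation in the initial state and Liouville's formula give
\begin{equation}\label{eq:var}
|\hat\Phi_u(t,x)z|\le\kappa e^{-c_0t}|z|,\qquad\det\hat\Phi_u(t,x)\ge e^{-\nu t}.
\end{equation}
These imply $dc_0\le\nu$, so $\bar c_*$ is finite. For $c_1<c_0$, define the norms
\[
N_x(z)=\sup_{t\ge0,\;u(\cdot)}e^{c_1t}\,|\hat\Phi_u(t,x)z| .
\]
They satisfy $|z|\le N_x(z)\le\kappa|z|$. Concatenating inputs shows that
\begin{equation}\label{eq:finsler}
N_{\varphi_u(t,x)}\big(\hat\Phi_u(t,x)z\big)\le e^{-c_1t}N_x(z).
\end{equation}

By \eqref{eq:var}, the supremum can be restricted to $t\le T=\log\kappa/(c_0-c_1)$. By (F1), trajectories that start in a compact set stay in a fixed closed ball up to time $T$. On the product of that ball with $U$, the map $D_xf$ is bounded and uniformly continuous. Gronwall's inequality then shows that $x\mapsto\varphi_u(t,x)$, and hence $x\mapsto\Phi_u(t,x)$, is continuous uniformly in $u(\cdot)$ and $t\le T$. Therefore $N_x(z)$ is continuous in $x$.

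Put $E(x)=M_k(N_x)$. Unit spheres are null sets, so $E$ is continuous by dominated convergence. It is bounded and satisfies $E(x)\succeq_{\cC}M_k(\kappa|\cdot|)\in\inte\cC$. Hence its values lie in a compact convex set $Q\subset\inte\cC$. By Lemma~\ref{lem:moment}\ref{m2}, \eqref{eq:var} and \eqref{eq:finsler}, it satisfies \eqref{eq:int} with $c=c_1-(\nu-dc_1)/k$. Since $c_1<c_0$ is arbitrary, Lemma~\ref{lem:smooth} gives a smooth certificate for every rate below $c_0-(\nu-dc_0)/k$. Now let $c_0$ increase to $\bar c_*$.

\paragraph*{Part \ref{s3}}
By part \ref{s1} we may assume $\bar c_*>-\infty$. Since $D_xf$ is bounded, the flow is defined for all real $t$. Let $c<c_0<\bar c_*$ and $v\in\inte C$. By \eqref{eq:var}, there is $T>0$ with $e^{cT}\hat\Phi(T,x)v\preceq v$ for all $x$. Define
\[
p_x(s)=e^{cs}\,\hat\Phi(s,\varphi(-s,x))\,v,\qquad E(x)=\int_0^Tp_x(s)\,ds .
\]
For $s\ge0$, the vectors $p_x(s)$ lie in $C$ and are uniformly bounded. Since $D_xf$ is bounded, $p_x(s)\succeq v/2$ for small $s$, uniformly in $x$. Thus $E$ is continuous, with values in a compact convex subset of $\inte C$.

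The cocycle identity and the choice of $T$ give $p_y(s+T)\preceq p_y(s)$ for all $y$. For $y=\varphi(t,x)$, the cocycle identity also gives $e^{ct}\hat\Phi(t,x)p_x(s)=p_y(s+t)$. Hence
\[
E(y)-e^{ct}\hat\Phi(t,x)E(x)=\int_0^t\big(p_y(s)-p_y(s+T)\big)\,ds\in C .
\]
This is \eqref{eq:int} with $k=1$. Lemma~\ref{lem:smooth} gives $\bar c_1\ge c$, and $c<\bar c_*$ was arbitrary.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}\ref{h2} and \ref{h3}}\label{app:sharp}

Fix $\phi\in\inte C^*$, and let $\Pi=\{z:\ip\phi z=1\}$ and $\Omega=C\cap\Pi$. Then $\Omega$ is a compact convex body in the $(d-1)$-dimensional space $\Pi$. For $w\in\Omega$, put $B_w=w\phi^\T-I$. We have
\[
\tr B_w=1-d,\qquad B_ww=0,\qquad e^{tB_w}=e^{-t}I+(1-e^{-t})w\phi^\T .
\]
On $\Pi$, the map $e^{tB_w}$ is the homothety $g_{w,t}(z)=e^{-t}z+(1-e^{-t})w$, which sends $\Omega$ into itself. Thus $B_w$ is $C$-Metzler, and its measure is at most $0$ in the norm with unit ball $\operatorname{conv}(\Omega\cup-\Omega)$.

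Suppose that $E\in\inte C^{(k)}$ satisfies
\begin{equation}\label{eq:bw}
B_w^{\oplus k}E\preceq\beta E\qquad\text{for all }w\in\Omega,
\end{equation}
and normalize it so that $E(\phi,\dots,\phi)=1$. Each polynomial of degree at most $k$ on $\Pi$ is the restriction of a unique form of degree $k$. Since $E$ is symmetric and multilinear, there is a linear functional $\Lambda$ on these polynomials with
\[
\Lambda\big(\textstyle\prod_{i=1}^k\ip{\phi_i}{\cdot}\big)=E(\phi_1,\dots,\phi_k).
\]
The affine functions on $\Pi$ that are nonnegative on $\Omega$ are exactly the restrictions of elements of $C^*$, and $\phi$ restricts to $1$. Let $\mathcal H_k$ be the set of nonnegative combinations of products of at most $k$ such functions. Lemma~\ref{lem:comp} gives $(e^{tB_w})^{\otimes k}E\preceq e^{\beta t}E$, and therefore
\begin{equation}\label{eq:Lambda}
\Lambda(1)=1,\qquad\Lambda(q)\ge0,\qquad\Lambda(q\circ g_{w,t})\le e^{\beta t}\Lambda(q)\qquad\text{for }q\in\mathcal H_k .
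\end{equation}

\paragraph*{Part \ref{h2}}
Take $\dot z=\big(-cI+\frac{\Delta}{d-1}B_u\big)z$ with $U=\Omega$. By the facts above, $c_*=\bar c_*=c$ and $\nu=dc+\Delta$. If a gauge field has rate $c'$, its value at the origin satisfies \eqref{eq:bw} with $\beta=k(d-1)(c-c')/\Delta$. Let $\beta_k$ be the infimum of the $\beta$ for which \eqref{eq:bw} has a solution in $\inte C^{(k)}$. With Theorem~\ref{thm:main}, we obtain
\[
\frac{\Delta\beta_k}{d-1}\le k(c-\bar c_k)\le k(c-c_k)\le\Delta .
\]
It remains to show that $\liminf_k\beta_k\ge d-1$.

For large $t$, a grid in $\Pi$ of spacing $3e^{-t}\operatorname{diam}\Omega$ has $m\ge ae^{(d-1)t}$ points $w_1,\dots,w_m$ in $\Omega$, where $a>0$ depends only on $\Omega$. The compact sets $\Omega_j=g_{w_j,t}(\Omega)$ are then pairwise disjoint. By the Weierstrass theorem, there are polynomials $q_j$ with $q_j>0$ on $\Omega$, $q_j>1$ on $\Omega_j$, and $\sum_jq_j<2$ on $\Omega$.

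The finitely many polynomials $q_j$, $q_j\circ g_{w_j,t}-1$ and $2-\sum_jq_j$ are positive on $\Omega$, and hence on some polytope containing $\Omega$. By (F2), they lie in $\mathcal H_k$ for all $k$ beyond a threshold that does not depend on $E$. For these $k$, \eqref{eq:Lambda} gives
\[
m\le\sum_j\Lambda(q_j\circ g_{w_j,t})\le e^{\beta t}\sum_j\Lambda(q_j)\le2e^{\beta t}.
\]
Hence $\liminf_k\beta_k\ge d-1+t^{-1}\log(a/2)$. Let $t\to\infty$.

\paragraph*{Part \ref{h3}}
Take $\dot z=(-cI+sB_w)z$ with input $(s,w)\in[0,\infty)\times\Omega$. Then $c_*=c$ and $\nu=\infty$. Suppose that a gauge field of order $k$ has rate $c'\in\R$. Its value $E$ at the origin satisfies $sB_w^{\oplus k}E\preceq k(c-c')E$ for all $s\ge0$. Dividing by $s$ and letting $s\to\infty$ gives \eqref{eq:bw} with $\beta=0$.

Letting $t\to\infty$ in \eqref{eq:Lambda}, we get $q(w)\le\Lambda(q)$ for every $w\in\Omega$ and every affine $q$ that is nonnegative on $\Omega$. Since $d\ge2$, we can choose $q$ with $q(\Omega)=[0,1]$. Then $\Lambda(q)\ge1$ and $\Lambda(1-q)\ge1$, which contradicts $\Lambda(1)=1$.\qed

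\end{document}
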